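# Finite-Dimensional Superstring Vertex Operators in an $AdS_5\times S^5$ Background and Their Completeness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Massless vertex operators of the pure spinor superstring in $AdS_5\times S^5$ are defined by a BRST cohomology whose content has been only partly known. In this paper, the cohomology of operators lying in finite-dimensional representations of $psu(2,2|4)$ is computed at every ghost number. At ghost number two it consists of the radius modulus, the beta-deformation multiplet, and exactly one irreducible multiplet for each higher Kaluza-Klein level. Every massless vertex operator, normalizable or not, is then shown to agree with a finite sum of these to any given order in its Taylor expansion.

## 1. Introduction

In the pure spinor description of the superstring in $AdS_5\times S^5$ [1], a massless state is represented by an operator $U$ in the cohomology of $Q$, where
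$$U=\lambda^\alpha\hat\lambda^{\hat\beta}A_{\alpha\hat\beta}(x,\theta,\hat\theta),\qquad Q=\lambda^\alpha\nabla_\alpha+\hat\lambda^{\hat\alpha}\nabla_{\hat\alpha}.\tag{1.1}$$
These operators were introduced by Berkovits and Chandía [2]. They argued from the isometries and the flat limit that (1.1) describes the fluctuations of the background, but did not compute the cohomology. The operators for the half-BPS Kaluza-Klein multiplets [3] have since been constructed [4] and used to compute amplitudes [5].

Less is known about non-normalizable states, which do not form a direct sum of irreducible representations. The cohomology at ghost number one is the adjoint representation [6]. At ghost number two there are finite-dimensional examples: the radius modulus [7], the beta-deformations [8], and an infinite series found by Mikhailov [9]. The beta-deformations include an unphysical adjoint, related to the Killing vector of generalized supergravity [10]. It was conjectured in [11] that the finite-dimensional supergravity solutions form a semisimple representation. Ferreira and Mikhailov [12] recently obtained constraints on the cohomology, and noted that a complete description is still missing.

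In this paper we shall determine the finite-dimensional part completely. Let $\mathfrak g=psl(4|4)$ be the complexified symmetry algebra, and let $H^n$ be the cohomology at ghost number $n$ of operators which generate finite-dimensional representations of $\mathfrak g$. As will be shown in section 5, $H^n=0$ for $n>6$ and
$$\begin{aligned}
&H^0=H^6=\mathbb C,\qquad H^1=H^5=\mathfrak g,\\
&H^2=\mathbb C\oplus X\oplus\bigoplus_{k\ge2}L_k,\qquad H^4=\mathbb C\oplus X^*\oplus\bigoplus_{k\ge2}L_k,\\
&H^3=4\,\mathbb C\oplus2L_1\oplus2\bar L_1\oplus\bigoplus_{k\ge2}2L_k .
\end{aligned}\tag{1.2}$$
Here $L_k$ is the irreducible representation with highest bosonic component $[0,k,0]\otimes[0,k,0]$, and $\bar L_1$ is the dual of $L_1$. The beta-deformation multiplet $X$ is an extension
$$0\to L_1\oplus\bar L_1\to X\to\mathfrak g\to0\tag{1.3}$$
whose only irreducible quotient is $\mathfrak g$. Each summand of $H^2$ has appeared in some form in [7,8,9]. What is new is that there are no others, that each occurs once and splits off, and the result at higher ghost numbers.

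As will be shown in section 6, the list (1.2) also controls the infinite-dimensional states. For any BRST-closed $U$ of ghost number two, given as a Taylor series around $x=0$, and for any $N$, there is a closed operator $U'$ in a finite-dimensional representation with
$$U-U'=O(x^N).\tag{1.4}$$
It follows that the Laplacian $\nabla_B\nabla^B$ of [2] annihilates the whole cohomology at ghost number two.

The derivation does not solve the supergravity equations. It uses the fact that a superfield contains only low spins, which leaves a short list of possible multiplets. Their multiplicities are then read off from a few components which obey first-order equations.

## 2. Vertex Operators in a Flat Background

In this section we collect the flat-space facts which will be needed. We first recall the component fields, and then describe their gauge-invariant observables.

### 2.1. Component fields

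The cohomology of $\lambda^\alpha\partial/\partial\theta^\alpha$ on polynomials in one pure spinor $\lambda$ and in $\theta$ is the algebra [13]
$$\mathcal Z=1_0\oplus10_1\oplus16_1\oplus16_2\oplus10_2\oplus1_3 .\tag{2.1}$$
The subscripts are ghost numbers, and the total degrees in $(\lambda,\theta)$ are $0,2,3,5,6,8$. The product into $1_3$ is a non-degenerate pairing.

After adding $(\lambda\gamma^m\theta)p_m$ with $p_m=\partial_m$, the complex is homotopy equivalent over $\mathbb C[p]$ to the super-Maxwell complex [13]
$$1_0\xrightarrow{\,p_m\,}10_1\xrightarrow{\,p^2\eta_{mn}-p_mp_n\,}10_2\xrightarrow{\,p^m\,}1_3,\qquad 16_1\xrightarrow{\,\gamma\cdot p\,}16_2 .\tag{2.2}$$
The first-order arrows are multiplication by $(\lambda\gamma^m\theta)p_m$ in $\mathcal Z$. The Type IIB complex is the tensor product of two copies of (2.2) over $\mathbb C[p]$.

At ghost number two, the bosonic fields are $A_{mn}$ in $10_1\otimes10_1$, $j_m$ in $10_2\otimes1_0$, $\hat j_m$ in $1_0\otimes10_2$, and the Ramond-Ramond bispinor $F$ in $16_1\otimes16_1$. The first three satisfy $\partial\cdot j=\partial\cdot\hat j=0$ and
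$$\Box A_{mn}-\partial_m\partial^pA_{pn}+\partial_nj_m=0,\qquad \Box A_{mn}-\partial_n\partial^pA_{mp}+\partial_m\hat j_n=0 .\tag{2.3}$$
The forms $F_1,F_3,F_5$ contained in $F$ are closed and coclosed. The fermions $\psi_m$ in $10_1\otimes16_1$ and $\chi$ in $1_0\otimes16_2$ satisfy
$$(\gamma\cdot\partial)\psi_m=\partial_m\chi,\qquad\Box\psi_m=\partial_m\,\partial\cdot\psi,\tag{2.4}$$
and similarly for $\hat\psi_m$ and $\hat\chi$.

### 2.2. Observables

An observable will mean a linear functional on the polynomial cohomology which involves finitely many Taylor coefficients at $x=0$. The observables at ghost number $n$ form a finitely generated $\mathbb C[p]$-module $\mathcal O^n_0$.

The complex (2.2) is exact where $p^2\neq0$. Near a non-zero null $p$, light-cone gauge reduces it to sixteen copies of multiplication by $p^2$, from ghost number one to two. So $\mathcal O_0^0$ and $\mathcal O_0^1$ are supported at $p=0$ and are finite-dimensional. The module $\mathcal O^2_0$ is supported on the light cone, and away from the origin it is locally free of rank 256 over $R=\mathbb C[p]/(p^2)$.

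We shall need the torsion submodule $\mathcal T\subset\mathcal O_0^2$, which consists of the elements killed by some polynomial not divisible by $p^2$. To find it, define
$$u_n=\partial^pA_{pn}+\hat j_n,\quad v_m=\partial^pA_{mp}+j_m,\qquad K=u-v,\qquad\kappa=\partial\cdot\psi-(\gamma\cdot\partial)\chi,\tag{2.5}$$
and define $\hat\kappa$ similarly. A gauge transformation shifts $u$ and $v$ by the same gradient, and $K,\kappa,\hat\kappa$ are gauge invariant. Equation (2.3) implies $\partial_mu_n=\partial_nv_m$, so $K$ is a Killing vector. Equation (2.4) implies that $\kappa$ is constant. Such zero-momentum states were studied in [10,14].

Suppose that $K=\kappa=\hat\kappa=0$. One can gauge away $j,\hat j,\chi,\hat\chi$, since every conserved current is a Maxwell source and $\gamma\cdot\partial$ is onto. Then $u=v$ is a gradient, and it is removed by $\delta A_{mn}=\partial_m\partial_n\sigma$. In this gauge $A_{mn}$ is harmonic and transverse on both indices, and $(\gamma\cdot\partial)\psi_m=\partial\cdot\psi=0$. Each Ramond-Ramond form is the exterior derivative of a harmonic coclosed potential of rank $q=0,2,4$.

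The observables of these gauge-fixed systems are the modules
$$\mathcal V\otimes_R\mathcal V,\qquad \mathcal V\otimes_R\mathcal S,\qquad \Lambda^qR^{10}/(p\wedge\Lambda^{q-1}R^{10}),$$
where $\mathcal V=R^{10}/pR$ and $\mathcal S=R^{16}/(\gamma\cdot p)R^{16}$. Both $R$ and $\mathcal S$ have depth 9 at the origin. The sequence $0\to M\to M^{10}\to\mathcal V\otimes M\to0$ shows that the first two modules have depth at least 7. The Koszul resolution shows that the third has depth at least $9-q$.

All three are locally free away from the origin, so they are torsion-free. Hence every element of $\mathcal T$ vanishes on solutions with $K=\kappa=\hat\kappa=0$, and
$$\mathcal T\subset\operatorname{span}\{K_m(0),\ \partial_{[m}K_{n]}(0),\ \kappa,\ \hat\kappa\}=10\oplus45\oplus16\oplus16 .\tag{2.6}$$

## 3. Vertex Operators in an $AdS_5\times S^5$ Background

In this section we define the BRST complex, expand it in the component fields of section 2, and describe its symmetries.

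### 3.1. BRST complex

Write $\mathfrak g=\mathfrak g_{\rm ev}\oplus\mathfrak g_+\oplus\mathfrak g_-$ with $\mathfrak g_{\rm ev}=sl(4)\oplus sl(4)$, $\mathfrak g_+=(4,\bar4)$ and $\mathfrak g_-=(\bar4,4)$. The usual automorphism $\Omega$ of order four gives
$$\mathfrak g=\mathfrak h\oplus\mathfrak g_1\oplus\mathfrak g_2\oplus\mathfrak g_3,\qquad\mathfrak h=so(5)\oplus so(5).$$
Representations of $\mathfrak h$ will be called types and written in angle brackets. Thus $10=\langle5,1\rangle+\langle1,5\rangle$, and both spinors are $\langle4,4\rangle$.

Let $\mathcal P^n$ be the polynomials of degree $n$ in the pure spinors $\lambda\in\mathfrak g_1$ and $\hat\lambda\in\mathfrak g_3$. An operator of ghost number $n$ is a $\mathcal P^n$-valued function of the supergroup element $g$ which is invariant under $\mathfrak h$ acting on the right. The BRST transformation is $\delta g=g\,\epsilon(\lambda+\hat\lambda)$, and $\mathfrak g$ acts on the left.

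We write $\mathcal C^n$ for the operators given by formal Taylor series at $g=1$, and $C^n\subset\mathcal C^n$ for those which generate finite-dimensional representations. Their cohomologies are $\mathcal H^n$ and $H^n$. With $g=g_0e^{\theta+\hat\theta}$, the elements of $C^n$ are those which are polynomial in the entries of $g_0\in SL(4)\times SL(4)$.

### 3.2. Expansion in components

For an irreducible representation $W$ of $\mathfrak g_{\rm ev}$, let $h^n(W)$ be its multiplicity in $H^n$. By the Peter-Weyl theorem, it is computed by the complex of $\mathfrak h$-maps from $W$ to polynomials in $\lambda,\hat\lambda,\theta,\hat\theta$.

As in [9], we expand $Q=Q_0+Q_2+\cdots$ according to the increase in total degree in these variables. The leading term is $Q_0=\lambda\,\partial/\partial\theta+\hat\lambda\,\partial/\partial\hat\theta$. Absorbing a constant in $\nabla_m$, the next is
$$Q_2=(\lambda\gamma^m\theta+\hat\lambda\gamma^m\hat\theta)\nabla_m+M .\tag{3.1}$$
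Here $\nabla_m$ is the action of $\mathfrak g_2$ on $W$, and $M$ acts only on $\lambda,\hat\lambda,\theta,\hat\theta$. So there is a multiplicative spectral sequence converging to $H^n$, with first page
$$\mathcal E^n(W)=\operatorname{Hom}_{\mathfrak h}\big(W,(\mathcal Z\otimes\mathcal Z)^n\big)\tag{3.2}$$
and first differential $d_1$ induced by (3.1). Since $\mathcal Z$ has zero Euler characteristic as a representation of $\mathfrak h$,
$$\sum_n(-1)^nh^n(W)=0.\tag{3.3}$$

Only two properties of $M$ will be used. It preserves types. And since $Q$ commutes with $\Omega$, it changes the unhatted degree minus the hatted degree by a multiple of four. So between different types, and also between Ramond-Ramond components, $d_1$ is given by the first-order arrows of (2.2) with $p_m$ replaced by $\nabla_m$.

### 3.3. Symmetries and duality

Conjugation by the central element $z=(i,1)$ of $SL(4)\times SL(4)$ exchanges $\mathfrak g_1$ and $\mathfrak g_3$. In a suitable basis it acts as
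$$\Sigma:\ (\lambda,\theta)\to(\hat\lambda,\hat\theta)\to-(\lambda,\theta).$$
Let $\Pi$ be the map $g\to gz$, combined with conjugation of $\lambda+\hat\lambda$ by $z^{-1}$. It commutes with $Q$ and with $\mathfrak g$, and $\Pi^2=1$. So $C=C_+\oplus C_-$ and $H=H_+\oplus H_-$. On $\mathcal E(W)$, $\Pi$ is $\Sigma$ times a scalar, which equals one when $z$ acts trivially on $W$.

The automorphism $\Omega$ also acts on $C$, and commutes with $Q$ and $\Pi$. It takes each $W$ to its dual.

Multiplying and integrating over $SU(4)\times SU(4)$ gives a non-degenerate pairing of $\mathcal E^n(W)$ with $\mathcal E^{6-n}(W^*)$, with values in $\mathcal E^6(1,1)=\mathbb C$. Since $\mathcal E^5(1,1)=0$, the integral vanishes on all boundaries. By the Leibniz rule, every differential is then its own transpose up to sign, so the pairing stays non-degenerate on every page.

A $Q$-closed function of ghost number zero is annihilated by all odd generators and is therefore constant. So $H^6=(H^0)^*=\mathbb C$, and the product into $H^6$ gives isomorphisms of $\mathfrak g$-modules
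$$H^{6-n}=(H^n)^*,\tag{3.4}$$
where the dual is taken separately for each $W$.

## 4. Multiplets of Low Spin

In this section we classify the irreducible representations which (3.2) allows, and then find their bosonic components. Selecting multiplets by their maximal spin is familiar from [3].

### 4.1. Classification

Write $W=V_a\otimes V_b^*$ as $(a;b)$. Here $a=(a_1,\dots,a_4)$ and $b=(b_1,\dots,b_4)$ are dominant $gl(4)$ weights with equal sums, defined up to a common shift. Define four spins and a height by
$$\begin{gathered}s_1=a_1-a_2,\quad s_2=a_3-a_4,\quad s_1'=b_1-b_2,\quad s_2'=b_3-b_4,\\ \ell=\tfrac12(a_1+a_2-a_3-a_4+b_1+b_2-b_3-b_4).\end{gathered}\tag{4.1}$$
An odd generator changes the height by at most one.

The $so(6)$ representation of highest weight $(l_1,l_2,l_3)$ has spins $l_2\pm l_3$. It contains the $so(5)$ representation $(m_1,m_2)$, once, exactly when $l_1\ge m_1\ge l_2\ge m_2\ge|l_3|$.

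Every type $(m_1,m_2;m_1',m_2')$ in $\mathcal Z$ has $m_1+m_2$, $m_1'+m_2'$ and $m_1+m_1'$ at most one. In $\mathcal Z\otimes\mathcal Z$ these are at most two. So $\mathcal E(W)\ne0$ requires
$$s_1,s_2,s_1',s_2'\le2,\qquad s_1+s_2+s_1'+s_2'\le4 .\tag{4.2}$$
A representation of $\mathfrak g$ will be said to have low spin if all its bosonic components satisfy (4.2). Every composition factor of $H^n$ has low spin.

Let $L(a;b)$ be the irreducible representation whose component annihilated by $\mathfrak g_+$ is $(a;b)$. Other components are found by odd reflections [15], which work as follows. Label the roots of $\mathfrak g_+$ by the cells $(i,j)$ of a $4\times4$ grid. A cell can be reflected once all other cells $(i',j')$ with $i'\ge i$ and $j'\ge j$ have been reflected. If at that stage $a_i\ne b_j$, the cell is called active, and both $a_i$ and $b_j$ decrease by one. Otherwise nothing changes. Every weight reached in this way is the highest weight of a bosonic component.

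Suppose that $L(a;b)$ has low spin. Each active cell in row 4 raises $s_2$ by one, so there are at most two. If $a_4<b_4$, all four are active. The same argument for column 4 excludes $b_4<a_4$, so we can set $a_4=b_4=0$. If $b_3>0$, three cells in row 4 are active. Hence $b_3=0$, and similarly $a_3=0$. The four cells with $i,j\ge3$ are therefore inactive.

Next reflect $(4,2)$ and $(3,2)$. This raises $s_1'$ by one if $b_2=1$, and by two if $b_2\ge2$. So $(b_1,b_2)$ is $(k,k)$, $(1,0)$, $(2,0)$ or $(2,1)$, and the same holds for $(a_1,a_2)$. If both are $(2,1)$, reflecting $(4,2)$ and $(2,4)$ gives $a=b=(2,0,0,-1)$, which violates (4.2).

Since $a$ and $b$ have equal sums, the only possibilities are
$$\begin{gathered}\mathbb C,\qquad\mathfrak g=L(1000;1000),\qquad L_k=L(kk00;kk00)\quad(k\ge1),\\ \bar L_1=L(2000;2000),\qquad S=L(2000;1100),\qquad S'=L(1100;2000).\end{gathered}\tag{4.3}$$
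The quadratic Casimir on $L(a;b)$ is
$$\sum_i\big[(a_i-i)^2-(b_i-i)^2\big].\tag{4.4}$$
It equals $4$ on $S$ and $-4$ on $S'$, and vanishes on the others.

### 4.2. Bosonic components

All components of $\mathfrak g$ have height one. To study $S$, let $V=\mathbb C^{4|4}$, and let $T$ be the kernel of the contraction $S^2V\otimes S^2V^*\to V\otimes V^*$. It has low spin, since its tensors have two upper and two lower indices. The Casimir on $T$ is $4$, since each symmetric square contributes $2$ and the cross terms are contractions. So all composition factors of $T$ are $S$.

In $S^2V\otimes S^2V^*$, the component $(84,1)$ occurs once and $(15,1)$ occurs twice. In $V\otimes V^*$ they occur zero times and once. Hence $S$ contains $(84,1)$ and $(15,1)$. Exchanging the two $sl(4)$ factors shows that $S'$ contains $(1,84)$ and $(1,15)$.

To study $L_k$, consider the super-Grassmannian of $2|2$-planes in $V^*$. Let $\mathcal U=\mathcal U_0\oplus\mathcal U_1$ be the tautological bundle along its body $Gr(2,4)\times Gr(2,4)$, and let $\mathcal Q_0\oplus\mathcal Q_1$ be the quotient bundle. For $k\ge1$, the cohomology of the line bundle $(\operatorname{Ber}\mathcal U)^{-k-2}$ is a finite-dimensional representation of $\mathfrak g$.

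Filtering by the order in the odd coordinates [16], the graded pieces of this line bundle are
$$(\det\mathcal U_0)^{-k-2}\otimes(\det\mathcal U_1)^{k+2}\otimes\Lambda\big(\mathcal U_0\otimes\mathcal Q_1^*\oplus\mathcal U_1\otimes\mathcal Q_0^*\big).$$
By the Cauchy formula, the summands are labelled by two partitions $\rho,\mu$ in a $2\times2$ box. Writing $t$ for the transpose, their Bott weights on the two Grassmannians are
$$(k+2-\rho_2,\ k+2-\rho_1,\ \mu_1,\ \mu_2),\qquad(-k-2-\mu^t_2,\ -k-2-\mu_1^t,\ \rho_1^t,\ \rho_2^t).$$
By Bott's theorem, the first has cohomology only in degree zero and the second only in degree four.

So the line bundle has a single cohomology group $\mathcal B_k$, in degree four. With $\nu$ the complement of $\mu$ in the box, its components are
$$a=(k-\rho_2,\ k-\rho_1,\ -\nu_2,\ -\nu_1),\qquad b=(k-\nu_2^t,\ k-\nu_1^t,\ -\rho_2^t,\ -\rho_1^t).\tag{4.5}$$
There is one component for each pair $\rho,\nu$ for which $a$ and $b$ are dominant.

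All components (4.5) have height $2k$. They satisfy $s_1+s_2'\le2$ and $s_2+s_1'\le2$, so $\mathcal B_k$ has low spin. One also reads off from (4.5) that $(84,1)$ and $(1,84)$ never occur, and that
$$W_k=[2,k-1,0]\otimes[0,k-1,2]$$
and its dual $W_k^*$ each occur once. Comparing heights with (4.3) gives $\mathcal B_k=L_k$ for $k\ge2$. In particular, these $L_k$ are self-dual.

For $k=1$, heights show that the composition factors of $\mathcal B_1$ can only be $L_1$ and $\bar L_1$. The highest component of $\bar L_1$ is $W_1=(10,\overline{10})$. Reflecting the cells $(4,2),(4,1),(2,4),(1,4)$ shows that $L_1$ contains $W_1^*$.

Both $L_1$ and $\bar L_1$ are composition factors of the graded exterior square $\Lambda^2\mathfrak g$, because its subspace $S^2\mathfrak g_+=(6,6)+W_1$ is annihilated by $\mathfrak g_+$. Since $W_1$ and $W_1^*$ each occur once in $\Lambda^2\mathfrak g$, $W_1$ does not occur in $L_1$ and $W_1^*$ does not occur in $\bar L_1$. So $\mathcal B_1$ has the two factors $L_1$ and $\bar L_1$, once each. They have height two throughout, and they are exchanged both by duality and by $\Omega$.

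## 5. Finite-Dimensional Cohomology

We shall first count the adjoint multiplets and the multiplets $L_k$. We then find the extensions, and finally count the singlets.

### 5.1. Adjoint representation

Take $W=(15,1)=\langle5,1\rangle+\langle10,1\rangle$, which describes a Killing vector of $AdS_5$ and its curl. From (3.2),
$$\dim\mathcal E^n(W)=2,5,6,5,2\qquad\text{for }n=1,\dots,5,\tag{5.1}$$
and $\mathcal E^0=\mathcal E^6=0$. The space $\mathcal E^1$ consists of two gauge parameters. The space $\mathcal E^2$ consists of $j,\hat j,F_1$ of type $\langle5,1\rangle$ and $A,F_3$ of type $\langle10,1\rangle$.

The differential $d_1$ maps the gauge parameters onto $A$, so $h^1\le1$. It maps $j,\hat j,F_1$ to their curls, which are non-zero and lie in three different summands of $\mathcal E^3$. So $d_1$ has rank at least three on $\mathcal E^2$, and
$$h^2\le5-3-(2-h^1)=h^1.$$
But (3.3) and (3.4) give $h^3=2(h^2-h^1)$. Therefore $h^3=0$ and $h^2=h^1$.

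For $\xi\in\mathfrak g$, the operator [6]
$$\Lambda_\xi=\operatorname{Str}\big(\xi\,g(\lambda-\hat\lambda)g^{-1}\big)\tag{5.2}$$
is closed by the pure spinor constraints, and has $\Pi=-1$. Since $Q$ is injective on $C^0_-$, exactness of (5.2) would give a non-zero $\mathfrak g$-map from $\mathfrak g$ to $C^0$. This is an $\mathfrak h$-invariant functional on $\mathfrak g$, and there is none. So
$$h^n(15,1)=1,1,0,1,1\qquad\text{for }n=1,\dots,5,\tag{5.3}$$
and the same holds for $(1,15)$.

It will now be shown that $S$ and $S'$ do not occur. If $S$ occurs in some $H^n$, then so does $(84,1)$. The only type it shares with $\mathcal Z\otimes\mathcal Z$ is $\langle14,1\rangle\subset10\otimes10$, which lies at ghost numbers $2,3,4$. Then (3.3) gives $h^3=h^2+h^4$, so $(84,1)$ occurs in $H^3$.

By section 4.2, $H^3$ therefore has $S$ or $S'$ as a composition factor. It then contains $(15,1)$ or $(1,15)$, contradicting (5.3). The same argument excludes $S'$.

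Among the remaining multiplets, $(15,1)$ occurs only in $\mathfrak g$. So (5.3) gives the multiplicities of $\mathfrak g$.

### 5.2. Kaluza-Klein multiplets

Let each factor of $W$ be $[2,k-1,0]$ or its dual. The only type which $W$ shares with $\mathcal Z\otimes\mathcal Z$ is $\langle10,10\rangle\subset16\otimes16$. So $\mathcal E(W)$ has dimensions $1,2,1$ at ghost numbers $2,3,4$. The degrees are $6,8,10$, so $d_1$ is the only differential.

By section 3.2, $d_1$ consists of the Dirac operators on the two spinor indices of $F$. They are exchanged by $\Sigma$, so on $\mathcal E^2$ they vanish together. The supertrace has opposite signs on the two $sl(4)$ factors, so on $16=4\otimes4$ one has, up to normalization,
$$\gamma^m\nabla_m=\mathcal D\otimes1\pm1\otimes\mathcal D .\tag{5.4}$$
Here $\mathcal D$ is the Dirac operator of the unit five-sphere, and the sign depends on conventions.

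On the one-dimensional space $\operatorname{Hom}_{so(5)}([2,k-1,0],4\otimes4)$, $\mathcal D$ is a number. On the dual representation it is minus that number, since $\Omega$ reverses the sign of $\nabla_m$. So (5.4) vanishes either on $W_k$ and $W_k^*$, or on $[2,k-1,0]\otimes[2,k-1,0]$.

In the second case this last representation would occur in $H^2$. But it has $s_1=s_2'=2$, which happens in none of the remaining multiplets. So the first case holds, and (3.3) and (3.4) give
$$h^n(W_k)=h^n(W_k^*)=1,2,1\qquad\text{for }n=2,3,4.\tag{5.5}$$

By section 4.2, these are the multiplicities of each $L_k$ and of $\bar L_1$. They occur at no other ghost number. Since $\Sigma$ exchanges the two summands of $\mathcal E^3$, one of the two copies in $H^3$ lies in $H^3_+$ and the other in $H^3_-$.

### 5.3. Extensions

The only heights which occur in $H^n$ are $0,1,2,4,6,\dots$. Since an odd generator changes the height by at most one, each height $2k\ge4$ is a direct summand. This summand is $L_k$ in each of $H^2$, $H^3_+$, $H^3_-$ and $H^4$.

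Height one is absent from $H^3$, so heights zero and two also split off there. The height-two part of each of $H^3_\pm$ has factors $L_1$ and $\bar L_1$, and is preserved by $\Omega$. It contains one of them as a submodule, so it also contains the other, and is their direct sum.

Let $X\subset H^2_+$ be the image of $\Lambda^2\mathfrak g$ under $\xi\wedge\xi'\mapsto\Lambda_\xi\Lambda_{\xi'}$, as in [8]. It contains no singlet of $\mathfrak g_{\rm ev}$. Indeed, $\mathcal E^2(1,1)$ consists of the two traces of $A_{mn}$ and the symmetric invariant bispinor $F$, and all three are odd under $\Sigma$.

Let $e$ be a highest weight vector of $\mathfrak g_+$. The leading term of the class of $\Lambda_e$ lies in $16_1\otimes1_0\oplus1_0\otimes16_1$. It is an eigenvector of $\Sigma$, so both components are non-zero. Hence the leading term of $\Lambda_e^2$ has a non-zero component in $16_1\otimes16_1$.

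The operator $\Lambda_e^2$ generates $W_1$, and $\mathcal E^1(W_1)=0$, so it is not exact. Taking $e\in\mathfrak g_-$ gives $W_1^*$ in the same way. So $X$ contains the factors $\bar L_1$ and $L_1$ of $H^2$.

Now let $t_a$ and $t^a$ be bases of the first $sl(4)$ which are dual under the trace. The element $w=\sum_at^a\wedge[t_a,e]$ transforms like $e$, so it has height one. Since $\mathfrak g_\pm$ are abelian,
$$e\cdot w=-\sum_a[t^a,e]\wedge[t_a,e]=-\tfrac34\,e\wedge e .\tag{5.6}$$
A map from $X$ to $L_1$ or $\bar L_1$ kills all components of height one. By (5.6) it also kills the only copies of $W_1$ and $W_1^*$ in $X$, so it cannot be onto.

Therefore the only irreducible quotient of $X$ is $\mathfrak g$. The kernel is the height-two part of $H^2$, which splits by the argument with $\Omega$ given above. This proves (1.3).

### 5.4. Singlets

The trivial factors of $H^2$ lie in $H^2_-$, while the only adjoint factor lies in $H^2_+$. So the trivial factors form a direct summand, equal to the space of invariants $(H^2_-)^{\mathfrak g}$.

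To count them we use a relative version of the spectral sequence of [12]. The spaces $C^n$ are injective among locally finite representations, since
$$\operatorname{Hom}_{\mathfrak g}(L,C^n)=\operatorname{Hom}_{\mathfrak h}(L,\mathcal P^n).$$
So $H^i(\mathfrak g,\mathfrak g_{\rm ev};H^j_-)$ converges to the cohomology of $(\mathcal P_-)^{\mathfrak h}$. There $Q$ vanishes, because no invariants have odd degree. Using $H^0_-=0$ and $H^1_-=\mathfrak g$, one obtains the exact sequence
$$0\to H^1(\mathfrak g,\mathfrak g_{\rm ev};\mathfrak g)\to(\mathcal P^2_-)^{\mathfrak h}\to(H^2_-)^{\mathfrak g}\to H^2(\mathfrak g,\mathfrak g_{\rm ev};\mathfrak g).\tag{5.7}$$
The space $(\mathcal P_-^2)^{\mathfrak h}$ is two-dimensional. It is spanned by $(\lambda\hat\lambda)$ and $(\lambda\lambda)-(\hat\lambda\hat\lambda)$, where the indices are contracted with the invariant bispinor.

The relative cochains are equivariant polynomials $c(y)\in\mathfrak g$ of an odd element $y=y_++y_-$, with differential $c\mapsto[y,c]$. There are none of degree zero. In degree one there are $y_+$ and $y_-$, which have the same non-zero image. In degree two there are the projections of $[y,y]$ on the two $sl(4)$ factors.

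These projections are not separately closed. In terms of the two $4\times4$ blocks of $y$, this would require $(y_+y_--\frac14\operatorname{tr}y_+y_-)\,y_+=0$. So the first group in (5.7) is one-dimensional and the last is zero.

Hence $H^2$ contains exactly one singlet. By (3.4) so does $H^4$. Since $\mathcal E^1(1,1)=\mathcal E^5(1,1)=0$, (3.3) gives four singlets in $H^3$. This completes the proof of (1.2).

## 6. General Vertex Operators

In this section we return to arbitrary Taylor series. We first relate $\mathcal H^2$ to $H^2$ and to the definition in [2], and then prove (1.4).

### 6.1. Relation to the flat limit

The space $\mathcal C^n$ is the dual of $P^n=U(\mathfrak g)\otimes_{\mathfrak h}(\mathcal P^n)^*$, which consists of functionals involving finitely many Taylor coefficients. So $\mathcal H^n$ is the dual of the homology $\mathcal O^n$ of $P$.

Assign weight two to $x$, and weight one to $\theta,\hat\theta,\lambda,\hat\lambda$. This gives an increasing filtration of $P$ with finite-dimensional steps. In the associated graded, $\mathfrak g$ contracts to the flat supersymmetry algebra and $Q$ becomes the flat BRST operator. So $\operatorname{gr}\mathcal O^n$ is a subquotient of $\mathcal O_0^n$. In particular, $\mathcal O^0$ and $\mathcal O^1$ are finite-dimensional.

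The same filtration can be applied to $\lambda^\alpha\nabla_\alpha$ alone. Since (2.2) has no polynomial cohomology at ghost number two, the $\lambda\lambda$ part of a closed operator can be gauged away. The same holds for the $\hat\lambda\hat\lambda$ part. The remaining gauge transformations are those of [2], so $\mathcal H^2$ is exactly the space of vertex operators defined there.

Next, $P$ is a complex of projective $(\mathfrak g_{\rm ev},\mathfrak h)$-modules. So $\operatorname{Ext}^i_{(\mathfrak g_{\rm ev},\mathfrak h)}(\mathcal O^j,W^*)$ converges to $\operatorname{Hom}_{\mathfrak g_{\rm ev}}(W,H^{i+j})$. For finite-dimensional $W'$ one has [17]
$$\operatorname{Ext}^i_{(\mathfrak g_{\rm ev},\mathfrak h)}(W',W^*)=\operatorname{Hom}_{\mathfrak g_{\rm ev}}(W',W^*)\otimes H^i(S^5\times S^5),$$
which vanishes for $1\le i\le4$. Applying this to $\mathcal O^0$ and $\mathcal O^1$ gives
$$\operatorname{Hom}_{\mathfrak g_{\rm ev}}(W,H^2)=\operatorname{Hom}_{\mathfrak g_{\rm ev}}(W,\mathcal H^2).\tag{6.1}$$
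So $H^2$ embeds in $\mathcal H^2$, and its image is the sum of all finite-dimensional subrepresentations.

### 6.2. Completeness

Let $\mathcal N\subset\mathcal O^2$ be the $\mathfrak g$-submodule of observables which vanish on $H^2$. It will now be shown that $\mathcal N=0$.

Write $\operatorname{gr}\mathcal N=\mathcal O'/\mathcal O''$, where $\mathcal O''\subset\mathcal O'\subset\mathcal O_0^2$ are graded submodules preserved by $\mathfrak h$ and by flat supersymmetry. Then $\operatorname{gr}(\mathcal O^2/\mathcal N)$ embeds in $\mathcal O_0^2/\mathcal O'$.

At the generic point of the light cone, sixteen supercharges generate a non-degenerate Clifford algebra. Its non-zero modules have dimension at least 256. Since $\mathcal O^2_0$ has rank 256, the rank of $\mathcal O'$ is either 0 or 256.

Suppose that the rank is 256. Then $\mathcal O_0^2/\mathcal O'$ is supported on a proper closed subset of the cone, invariant under $\mathfrak h$ and under rescaling. The null vectors with $p_{AdS}^2\neq0$ form a single orbit, so this subset lies in $p_{AdS}^2=p_S^2=0$.

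The $\mathfrak h$-invariant part of $\mathcal O_0^2/\mathcal O'$ is finitely generated over $\mathbb C[p]^{\mathfrak h}=\mathbb C[p_{AdS}^2,p_S^2]$. It is therefore finite-dimensional, and so is $(\mathcal O^2/\mathcal N)^{\mathfrak h}$. But by (6.1) this space separates the elements of $(H^2)^{\mathfrak h}$, and every $L_k$ contains an $\mathfrak h$-singlet. This is a contradiction.

So the rank is zero, and $\mathcal O'\subset\mathcal T$. By (2.6), $\mathcal N$ is finite-dimensional and its types are among
$$\langle5,1\rangle,\quad\langle1,5\rangle,\quad\langle10,1\rangle,\quad\langle1,10\rangle,\quad\langle5,5\rangle,\quad\langle4,4\rangle.$$
These all occur in $\mathcal Z\otimes\mathcal Z$, so $\mathcal N$ has low spin. Every multiplet in (4.3) other than $\mathfrak g$ contains $\langle1,1\rangle$, $\langle10,10\rangle$, $\langle14,1\rangle$ or $\langle1,14\rangle$.

So if $\mathcal N\ne0$, it contains $\mathfrak g$. It then contains an observable of type $\langle5,1\rangle$. By (2.6), the leading term of this observable is $K_\mu(0)$, where $\mu$ runs along $AdS_5$. This term has weight six.

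To exclude this last possibility, evaluate the observable on the component $(15,1)$ of $X$. By section 5.1, $A$ can be gauged away, so the class has a representative starting at degree six with components $j,\hat j,F_1,F_3$.

The Dirac operator is injective on $(F_1,F_3)$, because both the curl of a Killing vector and the divergence of that curl are non-zero. So the class must have $(j,\hat j)\ne0$. The symmetry $\Sigma$ sends $A_{mn}$ to $-A_{nm}$, so by (2.3) it exchanges $j$ with $-\hat j$. Since $X\subset H^2_+$, one has $\hat j=-j$.

The Taylor series of this representative starts at weight six, so only the leading term of the observable contributes. By (2.5) its value is $-2j_\mu(0)$, which is non-zero for a suitable Killing vector. This contradicts the definition of $\mathcal N$. Hence $\mathcal N=0$.

Finally, consider a functional in $P^2$ which vanishes on all closed elements of $C^2$. It vanishes on $QC^1$, and $C^1$ is dense in $\mathcal C^1$, so it is a cycle. Its class lies in $\mathcal N=0$, so it is a boundary and vanishes on all closed elements of $\mathcal C^2$. Closed elements of $C^2$ and of $\mathcal C^2$ therefore have the same Taylor polynomials at every finite order. This proves (1.4).

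It follows that any element of $U(\mathfrak g)$ which annihilates $H^2$ also annihilates $\mathcal H^2$. The operator $\nabla_B\nabla^B$ of [2] is the quadratic Casimir. By (4.4) it vanishes on every composition factor of $H^2$, and it vanishes on $X$ because the three factors of $X$ are distinct. So $\nabla_B\nabla^BU$ is BRST exact for every massless vertex operator $U$.

## 7. Concluding Remarks

In this paper we have computed the finite-dimensional BRST cohomology of the $AdS_5\times S^5$ background at all ghost numbers, and have shown that at ghost number two it is dense among all vertex operators. The multiplet $L_k$ contains the dilaton modes which are harmonic of degree $k$ on both factors. It is therefore the polynomial counterpart of the Kaluza-Klein multiplet of $\operatorname{tr}Z^{k+2}$.

Two earlier questions are answered by (1.2). The vertices of [9] were constructed in reducible induced representations, and certain additional states in them were expected to be BRST exact. Since the summand of height $2k\ge4$ is irreducible, every state in the maximal submodule is indeed exact.

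The second question is the conjecture of [11]. According to [12], supergravity solutions are obtained from $\mathcal H^2$ by discarding the adjoint quotient of $X$ and adjoining the constant dilaton and axion. Granting this identification, height one is absent, and the argument of section 5.3 shows that the finite-dimensional solutions form a semisimple representation.

Our results concern the zero modes of the classical BRST operator, and are local in spacetime. Equation (1.4) determines the Taylor coefficients of all massless vertex operators, but it does not say how the infinite-dimensional subrepresentations extend one another. A natural next step is to repeat the classification of section 4 for highest weight representations which are infinite-dimensional in the $AdS_5$ directions. The odd reflections and the bound (4.2) are available there as well.
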